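\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal K_{\R^d}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tin}{\tau_{\mathrm{in}}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The maximum of the gradient in Poisson's equation]{Sharp bounds for the maximum of the gradient in Poisson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constants in the Lipschitz estimate for $-\Delta u=f$ in $\Om\subset\R^d$, $u=0$ on $\partial\Om$. For every bounded open planar set we prove that $\|\nabla u\|_\infty\le\|\nabla w_\Om\|_\infty\|f\|_\infty$, where $w_\Om$ is the torsion function. For nonnegative $f$ the same holds up to dimension four. Both restrictions on the dimension are optimal. On convex sets, in every dimension, maximising $\|\nabla u\|_\infty$ over the shape and over $0\le f\le1$ reduces to the shape optimisation problem for the torsion function. We also find the best constant in the endpoint estimate with nonnegative $L^{d,1}$ data on convex sets, and with arbitrary $L^{2,1}$ data in the plane. Finally, we show that the endpoint estimate holds on all smooth mean convex domains, with a constant depending on $d$ only.
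\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020): 35J05, 35B45, 35B50, 49Q10, 30C80.

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a non-empty, bounded, open set. Given a real function $f\in L^2(\Om)$, which we call the \emph{load}, we denote by $u_f\in H^1_0(\Om)$ the weak solution of
\begin{equation}\label{e1}
\begin{cases}
-\Delta u_f=f&\text{in }\Om,\\[1mm]
u_f=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
The uniform load $f=1$ gives the torsion function $w_\Om$, and
$$\tau(\Om):=\|\nabla w_\Om\|_\infty\in(0,+\infty]$$
is the maximum stress of Saint-Venant's theory.

The maximisation of $\tau$ over convex sets has made rapid progress. After the bounds of \cite{Beck,HS}, Burdzy, Ftouhi and Mariano \cite{BFM} proved that planar maximisers exist and have a segment in their boundary. Van den Berg, Bucur and Nahon \cite{BBN}, whose work is our starting point, treated all dimensions and a variety of constraints. They traced the flat part to the fact that an optimal set is an \emph{inward maximiser}: none of its convex subsets has a larger maximum stress. Young \cite{Y} has since identified the planar maximiser of given area.

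These results concern a single load, whereas the gradient estimate used in elliptic theory concerns all loads at once. On a convex set, $\nabla u_f$ is bounded whenever $f$ belongs to the Lorentz space $L^{d,1}$. This follows from the bounds for the Green function in \cite{GW,Fr}, and extends to quasilinear equations \cite{CM}. Best constants have been studied in model domains with an explicit Green function \cite{Ci,Ka,KV}. We are not aware of sharp results for general domains.

The obstacle lies in the interior. If $|f|\le1$, then $|u_f|\le w_\Om$, so that $|\nabla u_f|\le|\nabla w_\Om|$ on a smooth boundary. However, $|\nabla u_f|$ obeys no maximum principle, and at an interior point the kernel representing a derivative of $u_f$ changes sign. Neither domain monotonicity nor symmetrisation applies to it directly.

Our first result determines the dimensions in which the uniform load is nevertheless the worst one. It assumes nothing about the geometry, the topology or the regularity of $\Om$.

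\begin{theorem}[Extremality of the uniform load]\label{th1}
Consider the inequality
\begin{equation}\label{e2}
\|\nabla u_f\|_\infty\le\|\nabla w_\Om\|_\infty\,\|f\|_\infty .
\end{equation}
\begin{enumerate}
\item[1.] If $d=2$, then \eqref{e2} holds for every bounded open set $\Om$ and every $f\in L^\infty(\Om)$.
\item[2.] If $d\le4$, then \eqref{e2} holds for every bounded open set $\Om$ and every nonnegative $f\in L^\infty(\Om)$. If $d\ge5$, this remains true with the right-hand side multiplied by $\sqrt d/2$.
\item[3.] If $\Om$ is a ball, then \eqref{e2} fails for some $f$ in each dimension $d\ge3$, and for some $f\ge0$ in each dimension $d\ge5$.
\end{enumerate}
\end{theorem}

Thus, in the plane, the maximum stress is exactly the norm of the operator $f\mapsto\nabla u_f$ on $L^\infty$. Combined with \cite[Theorem 1.1]{Y}, this gives the optimal form of the gradient estimate on planar convex sets,
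$$\|\nabla u_f\|_\infty\le C_*|\Om|^{1/2}\|f\|_\infty,$$
where $C_*\approx0.358127$ is Young's constant for the torsion function.

For convex sets the restriction $d\le4$ disappears once subsets are taken into account. Let $\K$ be the class of non-empty, bounded, open, convex subsets of $\R^d$, and put
$$\tin(\Om):=\sup\{\tau(\Om'):\Om'\in\K,\ \Om'\subset\Om\}.$$

\begin{theorem}\label{th2}
Let $d\ge2$.
\begin{enumerate}
\item[1.] If $\Om\in\K$ and $0\le f\le1$, then $\|\nabla u_f\|_\infty\le\tin(\Om)$. In particular, \eqref{e2} holds for nonnegative loads on every inward maximiser.
\item[2.] Let $F:\K\to(0,+\infty)$ be nondecreasing under inclusion and homogeneous of positive degree under dilations. Then, for every $m>0$,
\begin{equation}\label{e3}
\sup_{\Om\in\K,\ F(\Om)=m}\ \ \sup_{0\le f\le1}\|\nabla u_f\|_\infty=\sup_{\Om\in\K,\ F(\Om)=m}\tau(\Om).
\end{equation}
\item[3.] If $d=2$, or if $d=3$ and $F$ is the volume, then \eqref{e3} also holds with $|f|\le1$ in place of $0\le f\le1$.
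\end{enumerate}
\end{theorem}

Item 2 covers the volume, perimeter, diameter, circumradius, torsional rigidity and the reciprocal of the first Dirichlet eigenvalue. Hence the maximisers found in \cite{BFM,BBN} remain optimal when the load is optimised together with the shape.

We turn to the endpoint estimate, for which the extremal loads are concentrated near a boundary point. Let $\om_d$ be the volume of the unit ball, and put
$$\|f\|_{d,1}:=\int_0^\infty|\{|f|>t\}|^{1/d}\dd t,\qquad
C_d:=\frac2{\om_d}\Big(\frac1d\int_{\mathbb S^{d-1}}(\theta_d)_+^{\frac d{d-1}}\dd\theta\Big)^{\frac{d-1}d}.$$
For instance, $C_2=\pi^{-1/2}$ and $C_3=(6/(25\pi))^{1/3}$.

\begin{theorem}\label{th3}
Let $\Om\in\K$ and $\|f\|_{d,1}<+\infty$. Assume that $f\ge0$, or that $d=2$. Then
\begin{equation}\label{e4}
\|\nabla u_f\|_\infty\le C_d\|f\|_{d,1}.
\end{equation}
For each $\Om\in\K$ the constant $C_d$ is the best possible, already among nonnegative loads.
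\end{theorem}

The number $C_d$ is the one given by rearranging the Poisson kernel of a half-space, as in the approach of Cianchi \cite{Ci}. What has to be proved is that no interior point of a convex set does worse.

The last result allows loads of either sign in every dimension, and goes beyond convexity. We write $\Phi$ for the fundamental solution of $-\Delta$, so that $|\nabla\Phi(x)|=(d\om_d)^{-1}|x|^{1-d}$, and $G_\Om$ for the Dirichlet Green function.

\begin{theorem}\label{th4}
For distinct points $x,y\in\Om$ the following hold.
\begin{enumerate}
\item[1.] If $\Om\in\K$, then $|\nabla_xG_\Om(x,y)-\nabla\Phi(x-y)|\le|\nabla\Phi(x-y)|$. In particular $|\nabla_xG_\Om(x,y)|\le2|\nabla\Phi(x-y)|$, and the factor $2$ is optimal.
\item[2.] If $d\ge3$ and $\Om$ is a smooth bounded domain whose boundary has nonnegative mean curvature, then
$$|\nabla_xG_\Om(x,y)|\le2^{\frac{d-1}{d-2}}|\nabla\Phi(x-y)|.$$
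Consequently $\|\nabla u_f\|_\infty\le2^{\frac{d-1}{d-2}}\om_d^{-1/d}\|f\|_{d,1}$ for every load $f$.
\end{enumerate}
\end{theorem}

For $d=2$, item 1 is a form of a classical theorem of Marx and Strohh\"acker \cite{Ma,St}. In item 2, unlike in \cite{GW}, the constant does not involve the radius of an exterior ball. It is therefore uniform over domains with arbitrarily thin necks.

\medskip
\textbf{Organisation of the paper.} Section \ref{s2} fixes the notation and lists the classical facts we use. Section \ref{s3} contains a Schwarz lemma for \eqref{e1} in the plane. In Section \ref{s4} we prove a two-point estimate and complete the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{s5}, and Theorems \ref{th3} and \ref{th4} in Section \ref{s6}. Section \ref{s7} describes the cases that remain open.

\section{Preliminaries}\label{s2}

Functions in $H^1_0(\Om)$, and loads, are extended by $0$ outside $\Om$. We write $(\cdot,\cdot)$ for the scalar product, $\osc$ for the difference between the supremum and the infimum over $\Om$, and $w$ for $w_\Om$ when no confusion can arise. If $f$ is bounded, then $u_f\in C^1(\Om)$ and $\nabla u_f(x)=\int_\Om\nabla_xG_\Om(x,y)f(y)\dd y$. For a unit vector $e$ we put
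$$k_e(y):=\frac{(e,y)}{d\om_d|y|^d},\qquad\text{so that}\qquad(e,\nabla\Phi(x-y))=k_e(y-x).$$
In the unit ball $B_1$,
\begin{equation}\label{e5}
(e,\nabla_xG_{B_1}(0,y))=k_e(y)\,(1-|y|^d).
\end{equation}

\smallskip\noindent{\bf Two reductions.}
The map $f\mapsto\nabla u_f$ is continuous in $L^2$. By truncation, it suffices to prove all our upper bounds for bounded loads. By mollification, it suffices to prove those of Theorems \ref{th1} and \ref{th2} for smooth loads with values in $[0,1]$, or in $[-1,1]$.

In Theorem \ref{th1} we may assume that $\tau(\Om)<+\infty$. Then $w$ has a Lipschitz representative on $\R^d$, which is positive in $\Om$ and vanishes quasi-everywhere outside $\Om$. The open set $\{w>0\}$ differs from $\Om$ by a set of zero capacity, and so defines the same space $H^1_0$. Replacing $\Om$ by it, we may assume that
\begin{equation}\label{e6}
w\in C(\ov\Om)\quad\text{and}\quad w=0\text{ on }\partial\Om.
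\end{equation}
Convex sets always satisfy \eqref{e6}. Since $|u_f|\le\|f\|_\infty w$, the function $u_f$ then has the same two properties.

\smallskip\noindent{\bf Classical facts.}
Weinberger \cite{We} observed that $|\nabla w|^2+\frac2dw$ is subharmonic, its Laplacian being $2|D^2w|^2-\frac2d\ge0$. Under \eqref{e6} this gives
\begin{equation}\label{e7}
|\nabla w|^2+\frac2d\,w\le\tau(\Om)^2\quad\text{in }\Om.
\end{equation}

If $\Om\in\K$, then $\sqrt w$ is concave \cite{ML,Ke}. If convex sets $\Om_n$ converge to $\Om\in\K$ in the Hausdorff metric, then the solutions of \eqref{e1} with a fixed load converge in $H^1(\R^d)$, see \cite{BB}.

Let $R(A)$ denote the radius of a ball of volume $|A|$. Talenti's comparison theorem \cite{Ta} implies that, for every bounded open set,
\begin{equation}\label{e8}
2d\,t\le R(\Om)^2-R(\{w_\Om>t\})^2,\qquad0\le t\le\|w_\Om\|_\infty.
\end{equation}

Finally, if $h$ is harmonic in an open subset of $\R^d$, $d\ge3$, then $|\nabla h|^{\frac{d-2}{d-1}}$ is subharmonic. This is a theorem of Stein and Weiss \cite{SW}.

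\section{The planar case: a Schwarz lemma for Poisson's equation}\label{s3}

We identify $\R^2$ with $\C$ and denote the unit disc by $\D$. The first lemma is a weighted version of the Fej\'er--Riesz inequality, and is proved by the contour argument of \cite{FR}.

\begin{lemma}\label{l5}
If $g$ is holomorphic in a neighbourhood of $\ov\D$, then
$$\int_{-1}^1|g(s)|^2(1-s^2)\dd s\le\int_{-\pi}^{\pi}|g(e^{i\theta})|^2(1-|\sin\theta|)\dd\theta.$$
\end{lemma}

\begin{proof}
The function $q(\zeta)=-(\zeta-i)^2g(\zeta)\ov{g(\ov\zeta)}$ is holomorphic, and $\operatorname{Re}q(s)=(1-s^2)|g(s)|^2$ for real $s$. Moreover $|e^{i\theta}-i|^2=2(1-\sin\theta)$. Cauchy's theorem in the upper half-disc gives
$$\operatorname{Re}\int_{-1}^1q(s)\dd s\le\int_0^\pi|q(e^{i\theta})|\dd\theta=\int_0^\pi2(1-\sin\theta)\,|g(e^{i\theta})|\,|g(e^{-i\theta})|\dd\theta.$$
We conclude with $2ab\le a^2+b^2$.
\end{proof}

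\begin{lemma}\label{l6}
If $\psi$ is holomorphic in a neighbourhood of $\ov\D$, then, with $\zeta=re^{i\theta}$ and $\mathrm dA$ the area element,
\begin{equation}\label{e9}
\int_\D\Big(\frac1r-r\Big)|\sin\theta|\,|\psi'|^2\dd A\le2\int_\D\log\frac1r\;|\psi'|^2\dd A.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi(0)=0$. Put $p=\frac14|\psi|^2$, so that $\Delta p=|\psi'|^2$, $p=O(r^2)$ and $\nabla p=O(r)$. By Green's formula, the right-hand side of \eqref{e9} equals $2\int_{-\pi}^\pi p(e^{i\theta})\dd\theta$.

The function $(\frac1r-r)\sin\theta$ is harmonic in the upper half-disc and vanishes on its boundary away from $0$. Its inward normal derivative is $2\sin\theta$ on the arc, and $s^{-2}-1$ at a point $s$ of the diameter. We apply Green's formula after removing a half-disc of radius $\vps$, whose contribution is $O(\vps)$. Doing the same in the lower half-disc, we find that the left-hand side of \eqref{e9} equals
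$$2\int_{-\pi}^\pi p(e^{i\theta})|\sin\theta|\dd\theta+2\int_{-1}^1p(s)(s^{-2}-1)\dd s.$$
Thus \eqref{e9} is Lemma \ref{l5} for $g(\zeta)=\psi(\zeta)/\zeta$.
\end{proof}

The \emph{hyperbolic radius} $\rho$ of a bounded, connected, open set $\Om\subset\C$ is defined by $\rho(x)=|\psi'(0)|$, where $\psi:\D\to\Om$ is a holomorphic universal covering map with $\psi(0)=x$. It is smooth and positive, and satisfies Liouville's equation (see \cite{BF})
\begin{equation}\label{e10}
\rho\,\Delta\rho=|\nabla\rho|^2-4.
\end{equation}
If $\Om$ is not connected, we define $\rho$ on each component.

\begin{proposition}\label{p7}
Let $\Om\subset\R^2$ be a bounded open set satisfying \eqref{e6}, and let $|f|\le1$. Then
$$|\nabla u_f(x)|\le\frac{2w_\Om(x)}{\rho(x)}\le\tau(\Om),\qquad x\in\Om.$$
\end{proposition}

\begin{proof}
We may assume that $\Om$ is connected and that $f$ is smooth. Let $\psi_1$ be a covering map with $\psi_1(0)=x$. For $0<a<1$ put
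$$\psi(\zeta)=\psi_1(a\zeta),\qquad v=u_f\circ\psi,\qquad W=w\circ\psi.$$
These functions are smooth on $\ov\D$, and $|v|\le W$, $|\Delta v|\le|\psi'|^2=-\Delta W$. After a rotation of $\D$ we have $|\nabla v(0)|=\partial_2v(0)$. The Poisson--Green representation, \eqref{e5} and Lemma \ref{l6} give
\begin{align*}
|\nabla v(0)|&=\frac1\pi\int_{-\pi}^\pi v(e^{i\theta})\sin\theta\dd\theta-\frac1{2\pi}\int_\D\Big(\frac1r-r\Big)\sin\theta\;\Delta v\dd A\\
&\le\frac1\pi\int_{-\pi}^\pi W(e^{i\theta})\dd\theta+\frac1\pi\int_\D\log\frac1r\;|\psi'|^2\dd A=2W(0).
\end{align*}
This says that $a\rho(x)|\nabla u_f(x)|\le2w(x)$. Letting $a\to1$ proves the first inequality.

For the second, let $0<\vps<\max w$. By \eqref{e6} the set $\{w\ge\vps\}$ is compact in $\Om$, so $(w-\vps)/\rho$ attains its maximum $q>0$ at a point of $\Om$. At that point $\nabla w=q\nabla\rho$ and $-1=\Delta w\le q\Delta\rho$. Multiplying by $q\rho=w-\vps$, and using \eqref{e10} and \eqref{e7}, we get
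$$4q^2\le|\nabla w|^2+w-\vps\le\tau(\Om)^2.$$
It remains to let $\vps\to0$.
\end{proof}

\section{A two-point estimate and the critical dimensions}\label{s4}

In higher dimensions we double the variables. The method is that of Ishii and Lions \cite{IL} and of Andrews and Clutterbuck \cite{AC}, and is the analytic counterpart of the mirror coupling of Brownian motions \cite{Cr}. See \cite{LB} for its use in Dirichlet problems on convex sets. To obtain a sharp constant, we choose a modulus which also dominates the torsion function.

\begin{lemma}\label{l8}
Let $\Om\subset\R^d$ be a bounded open set satisfying \eqref{e6}, let $\ell,L>0$, and let $f$ be smooth with $|f|\le1$. Assume that
$$\osc f\le\ell,\qquad|\nabla w|^2+\frac\ell2\,w\le L^2\ \text{ in }\Om,\qquad\osc u_f\le\frac{2L^2}\ell.$$
Then $\|\nabla u_f\|_\infty\le L$.
\end{lemma}

\begin{proof}
Write $u=u_f$ and $s_0=4L/\ell$. Define
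$$\vphi(s)=Ls-\frac\ell8s^2\ \text{ for }0\le s\le s_0,\qquad\vphi(s)=\frac{2L^2}\ell\ \text{ for }s\ge s_0.$$
Then $\vphi(0)=0$ and $\vphi'=(L^2-\frac\ell2\vphi)^{1/2}$.

Let $x\in\Om$, and let $g$ be the restriction of $w$ to a shortest segment from $\partial\Om$ to $x$, parametrised by length. Then $g(0)=0$ and $g'\le(L^2-\frac\ell2g)^{1/2}$. Thus $(g-\vphi)'\le0$ wherever $g>\vphi$, and so $g\le\vphi$. Hence
\begin{equation}\label{e11}
|u(x)|\le w(x)\le\vphi(\operatorname{dist}(x,\partial\Om)).
\end{equation}

Fix $\lambda>1$, and suppose that
$$Z(x,y)=u(x)-u(y)-\lambda\vphi(|x-y|)$$
has a positive maximum over $\ov\Om\times\ov\Om$, attained at $(x,y)$. Clearly $x\ne y$. The bound on $\osc u$ gives $|x-y|<s_0$, and \eqref{e11} shows that neither point lies on $\partial\Om$. Choose orthonormal coordinates with $e_d=(x-y)/|x-y|$. The second derivatives of $Z$ along $(x+te_j,y+te_j)$ for $j<d$, and along $(x+te_d,y-te_d)$, are nonpositive. Therefore
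$$\partial_{jj}u(x)-\partial_{jj}u(y)\le0\quad(j<d),\qquad\partial_{dd}u(x)-\partial_{dd}u(y)\le4\lambda\vphi''=-\lambda\ell.$$
Adding these inequalities gives $f(x)-f(y)\ge\lambda\ell>\ell$, a contradiction. So $Z\le0$. Letting $\lambda\to1$, we get $u(x)-u(y)\le L|x-y|$ for all $x,y\in\Om$.
\end{proof}

If $0\le f\le1$, then $0\le u_f\le w$. With $\ell=1$, the third hypothesis of Lemma \ref{l8} is then a consequence of the second. We obtain the following estimate, valid in every dimension under \eqref{e6}:
\begin{equation}\label{e12}
\|\nabla u_f\|_\infty^2\le\sup_\Om\Big(|\nabla w|^2+\frac12\,w\Big),\qquad0\le f\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
By Section \ref{s2} we may assume \eqref{e6}, and by homogeneity that $\|f\|_\infty=1$.

\medskip\noindent\underline{Proof of 1.} This is contained in Proposition \ref{p7}.

\medskip\noindent\underline{Proof of 2.} By \eqref{e7},
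$$|\nabla w|^2+\frac12w\le\max\Big\{1,\frac d4\Big\}\Big(|\nabla w|^2+\frac2dw\Big)\le\max\Big\{1,\frac d4\Big\}\tau(\Om)^2,$$
and we apply \eqref{e12}.

\medskip\noindent\underline{Proof of 3.} Let $\Om=B_1$, for which $\tau=1/d$, and let $f(y)=\operatorname{sign}y_d$. By \eqref{e5},
\begin{equation}\label{e13}
\partial_du_f(0)=\frac1{d\om_d}\int_{\mathbb S^{d-1}}|\theta_d|\dd\theta\int_0^1(1-r^d)\dd r=\frac{2\om_{d-1}}{(d+1)\om_d}.
\end{equation}
The ratio of this number to $\tau$ is $2\cdot\frac d{d+1}\cdot\frac{\om_{d-1}}{\om_d}$. Both fractions increase with $d$, and the ratio equals $9/8$ for $d=3$. This proves the first assertion.

Now let $d\ge5$, and let $\Om_R$ be the ball of radius $R>1$ centred at $Re_d$. Given a bounded measurable set $A\subset\{y_d>0\}$, take $f=1-1_A$ in $\Om_R$. Since $\tau(\Om_R)=R/d$ and $\partial_dw_{\Om_R}(e_d)=(R-1)/d$,
$$\partial_du_f(e_d)-\tau(\Om_R)=-\frac1d-\int_{A\cap\Om_R}\partial_{x_d}G_{\Om_R}(e_d,y)\dd y.$$
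As $R\to\infty$, $G_{\Om_R}$ increases to the Green function of the half-space. For $|x-e_d|<\frac12$, the regular parts $\Phi(x-y)-G_{\Om_R}(x,y)$ are harmonic in $x$. By the maximum principle in $y$, they are bounded uniformly in $R$ and $y$. We may therefore pass to the limit, and obtain
\begin{equation}\label{e14}
\lim_{R\to\infty}\big(\partial_du_f(e_d)-\tau(\Om_R)\big)=I_d(A)-\frac1d,
\end{equation}
where
$$I_d(A):=\int_A\partial_{y_d}\big(\Phi(y-e_d)+\Phi(y+e_d)\big)\dd y.$$
For $d=5$ we have $\Phi(y)=(8\pi^2)^{-1}|y|^{-3}$. We choose $A_5=\{(y',y_5):|y'|<\frac43,\ 0<y_5<1\}$. Since $\mathbb S^3$ has area $2\pi^2$,
$$I_5(A_5)=\frac14\big(J(0)+J(2)-2J(1)\big),\qquad
J(b):=\int_0^{4/3}\frac{r^3\dd r}{(r^2+b^2)^{3/2}}=\frac{(S_b-b)^2}{S_b},$$
where $S_b=(b^2+\frac{16}9)^{1/2}$. Here $J(0)=\frac43$, $J(1)=\frac4{15}$ and $J(2)>0$. Hence $I_5(A_5)>\frac15$.

For $d>5$ we choose $A=(-N,N)^{d-5}\times A_5$. Integrating $\partial_{y_d}\Phi$ over the first $d-5$ variables produces the corresponding kernel of $\R^5$, so $I_d(A)\to I_5(A_5)>\frac1d$ as $N\to\infty$. In all cases the limit \eqref{e14} can be made positive. Thus \eqref{e2} fails in a large ball, and by scaling in every ball.
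\end{proof}

\section{Convex sets: chord domains and optimal shapes}\label{s5}

A \emph{chord domain} of $\Om\in\K$ is a non-empty intersection of $\Om$ with an open half-space. Following \cite[Section 5]{BBN}, we cut $\Om$ along a hyperplane tangent to a level set of $w_\Om$ and compare the two torsion functions. In \cite{BBN} their difference is estimated with the Poisson kernel of the half-space. Here we use a barrier made from the torsion function of the chord domain itself.

\begin{lemma}\label{l9}
If $\Om\in\K$, then $|\nabla w_\Om|^2+\frac12w_\Om\le\tin(\Om)^2$ in $\Om$.
\end{lemma}

\begin{proof}
Fix a point of $\Om$. Choose coordinates in which it is the origin and $\nabla w(0)=p\,e_d$ with $p\ge0$, and put $t=w(0)$. Since $\sqrt w$ is concave, $w\le t$ on $\{y_d=0\}$.

Let $D=\Om\cap\{y_d>0\}$. The boundary of $D$ is flat near $0$, so $w_D$ is smooth up to the boundary there. By Hopf's lemma, $b:=\partial_dw_D(0)$ satisfies $0<b\le\tau(D)\le\tin(\Om)$. The function
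$$h(y)=t\Big(1-\frac{y_d}{2b}\Big)^2+\Big(1+\frac t{2b^2}\Big)w_D(y)-w(y)$$
is harmonic in $D$ and continuous on $\ov D$. It equals $t-w\ge0$ on $\partial D\cap\{y_d=0\}$. On the rest of $\partial D$ both torsion functions vanish, so $h\ge0$ there too. Hence $h\ge0$ in $D$. As $h(0)=0$,
$$0\le\partial_dh(0)=b-\frac t{2b}-p.$$
It follows that $b\ge p$, and then that $b^2\ge bp+\frac t2\ge p^2+\frac t2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We take the three items in turn.

\medskip\noindent\underline{Proof of 1.} Combine \eqref{e12} with Lemma \ref{l9}.

\medskip\noindent\underline{Proof of 2.} Let $L$ be the right-hand side of \eqref{e3}. The choice $f=1$ shows that the left-hand side is at least $L$. For the converse we use the scaling argument of \cite[Section 5]{BBN}. If $F(\Om)=m$ and $\Om'\subset\Om$ is convex, then $F(s\Om')=m$ for some $s\ge1$, and $\tau(\Om')\le s\tau(\Om')=\tau(s\Om')\le L$. So $\tin(\Om)\le L$, and item 1 applies.

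\medskip\noindent\underline{Proof of 3.} For $d=2$ this follows from Theorem \ref{th1}. Let $d=3$, $|\Om|=m$ and $R=R(\Om)$. Let $L$, which we may assume finite, be as above, so that $\tau(\Om')\le L\,R(\Om')/R$ for every convex set $\Om'$. We verify the hypotheses of Lemma \ref{l8} with $\ell=2$, for a smooth $f$ with $|f|\le1$.

The solution in \eqref{e13} is odd in $y_d$, so its restriction to the upper half-ball is the torsion function of that half-ball. A half-ball of volume $m$ has radius $2^{1/3}R$. Hence $L\ge\frac38\,2^{1/3}R$. Since $2^{1/3}>\frac{32}{27}$, this implies
\begin{equation}\label{e15}
L^2\ge\frac{2^{1/3}}6R^2.
\end{equation}

Let $x\in\Om$ and $t=w(x)$. If $\nabla w(x)\ne0$, then $x$ lies on the boundary of the convex set $\Om_t=\{w>t\}$, whose torsion function is $w-t$. By \eqref{e8} and \eqref{e15},
$$|\nabla w(x)|^2\le\tau(\Om_t)^2\le L^2\frac{R(\Om_t)^2}{R^2}\le L^2\Big(1-\frac{6t}{R^2}\Big)\le L^2-t.$$
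If $\nabla w(x)=0$, the same conclusion follows from $t\le R^2/6$. Thus $|\nabla w|^2+w\le L^2$ in $\Om$.

Finally let $\Om^\pm=\{\pm u_f>0\}$ and $R_\pm=R(\Om^\pm)$. By comparison and \eqref{e8}, $\pm u_f\le w_{\Om^\pm}\le R_\pm^2/6$. Since $R_+^3+R_-^3\le R^3$,
$$\osc u_f\le\frac{R_+^2+R_-^2}6\le\frac{2^{1/3}}6R^2\le L^2.$$
Lemma \ref{l8} now gives $\|\nabla u_f\|_\infty\le L$.
\end{proof}

\section{Proofs of Theorems \ref{th3} and \ref{th4}}\label{s6}

Subtracting the Newtonian potential of the load leaves a harmonic function, whose gradient does obey the maximum principle. Convexity controls that gradient on the boundary.

\begin{lemma}\label{l10}
Let $\Om\in\K$ be smooth. Let $\mu$ be either a bounded nonnegative load or a Dirac mass at a point of $\Om$. Put $u=\int G_\Om(\cdot,y)\dd\mu(y)$ and $U=\Phi*\mu$. Then $U-u\in C^1(\ov\Om)$ is harmonic in $\Om$, and
$$|\nabla U-\nabla u|\le|\nabla U|\quad\text{on }\partial\Om.$$
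\end{lemma}

\begin{proof}
The first assertion is standard. Let $z\in\partial\Om$, let $n$ be the inward unit normal at $z$, and let $\sigma$ be the reflection in the tangent hyperplane. Since $\Om$ lies on one side of this hyperplane, $U\circ\sigma$ is harmonic in $\Om$, and $U\ge U\circ\sigma$ on $\ov\Om$. The maximum principle gives $0\le u\le U-U\circ\sigma$ in $\Om$. Both functions vanish at $z$, so $\nabla u(z)=an$ with $0\le a\le2\partial_nU(z)$. Therefore, at $z$,
\[|\nabla U-\nabla u|^2=|\nabla U|^2-a(2\partial_nU-a)\le|\nabla U|^2.\qedhere\]
\end{proof}

We also need a classical rearrangement, used in \cite{AB} for $d=2$ and in \cite{Ci,GK} in general. The positive superlevel sets of $k_e$ are
$$E_a=\{r\theta:\theta\in\mathbb S^{d-1},\ 0<r<a\,(\theta,e)_+^{1/(d-1)}\},\qquad a>0.$$
With $I=\frac1d\int_{\mathbb S^{d-1}}(\theta_d)_+^{d/(d-1)}\dd\theta$, polar coordinates give $|E_a|=Ia^d$ and $\int_{E_a}k_e=Ia/\om_d$. Hence, for every set $A$ of finite measure,
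\begin{equation}\label{e16}
2\int_Ak_e\le C_d|A|^{1/d},\quad\text{with equality for }A=E_a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $f$ is bounded.

\medskip\noindent\underline{Nonnegative loads.} Let $U=\Phi*f$. If $\Om$ is smooth, then Lemma \ref{l10} and the subharmonicity of $|\nabla(U-u_f)|$ give $|\nabla(U-u_f)|\le\|\nabla U\|_{L^\infty(\R^d)}$ in $\Om$. Consequently
\begin{equation}\label{e17}
\|\nabla u_f\|_\infty\le2\|\nabla U\|_{L^\infty(\R^d)}.
\end{equation}
Approximating $\Om$ from outside by smooth convex sets, with $f$ fixed, extends \eqref{e17} to every $\Om\in\K$. For all $x$ and $e$, \eqref{e16} gives
$$2(e,\nabla U(x))=\int_0^\infty2\int_{\{f>t\}}k_e(y-x)\dd y\dd t\le C_d\|f\|_{d,1}.$$
This proves \eqref{e4}.

\medskip\noindent\underline{Arbitrary loads in the plane.} Fix a unit vector $e$ and a point of $\Om$, which we take as the origin. Put $K_\Om(y)=(e,\nabla_xG_\Om(0,y))$. Let $\psi:\D\to\Om$ be the conformal map with $\psi(0)=0$ and $\psi'(0)=\rho>0$. By conformal invariance and \eqref{e5},
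$$K_\Om(\psi(\zeta))=\rho^{-1}k_e(\zeta)(1-|\zeta|^2).$$
The right-hand side depends on $\Om$ only through $\rho$.

Since $\Om$ is convex, $\operatorname{Re}\big(\psi(\zeta)/(\rho\zeta)\big)>\frac12$ by the theorem of Marx and Strohh\"acker \cite{Ma,St}. As noted in \cite{BMW}, Herglotz's formula then provides a probability measure $\mu$ on $\partial\D$ such that
$$\psi=\int\psi_\eta\dd\mu(\eta),\qquad\psi_\eta(\zeta)=\frac{\rho\zeta}{1-\eta\zeta}.$$
Each $\psi_\eta$ has the same normalisation as $\psi$, and maps $\D$ onto a half-plane $\Pi_\eta$. By Jensen's inequality $|\psi'|^2\le\int|\psi_\eta'|^2\dd\mu(\eta)$. Changing variables, we obtain for every $s>0$
$$\int_\Om(|K_\Om|-s)_+\le\sup_\eta\int_{\Pi_\eta}(|K_{\Pi_\eta}|-s)_+.$$

If $\Pi$ is a half-plane containing $0$ and $\sigma$ is the reflection in $\partial\Pi$, then $K_\Pi=k_e-k_e\circ\sigma$. Thus
$$\int_\Pi(|K_\Pi|-s)_+\le\int_\Pi\Big(|k_e|-\frac s2\Big)_++\int_\Pi\Big(|k_e\circ\sigma|-\frac s2\Big)_+=\int_{\R^2}(2k_e-s)_+=\frac1{4\pi s}.$$
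In the last step we used that $\{2k_e>s\}$ is a disc of radius $(2\pi s)^{-1}$, together with the equality case of \eqref{e16}. It follows that, for every measurable $A\subset\Om$,
$$\int_A|K_\Om|\le\inf_{s>0}\Big(s|A|+\frac1{4\pi s}\Big)=\pi^{-1/2}|A|^{1/2}.$$
Taking $A=\{|f|>t\}$ and integrating in $t$ gives $|(e,\nabla u_f(0))|\le C_2\|f\|_{2,1}$.

\medskip\noindent\underline{Optimality.} The set $\Om$ contains a ball touching $\partial\Om$, and \eqref{e4} is invariant under similarities. We may therefore assume that $0\in\partial\Om$ and that $\Om$ contains the ball $B$ of radius $R$ centred at $Re_d$, with $R$ as large as we wish. The Poisson kernel of $B$ at $0$ is
\begin{equation}\label{e18}
P_R(y)=\frac{2y_d-|y|^2/R}{d\om_d|y|^d}.
\end{equation}
Take $e=e_d$ and $f=1_{E_1\cap B}$. The function $u_f$ vanishes at $0$ and dominates the solution in $B$ with the same load. Hence $\|\nabla u_f\|_\infty\ge\int_{E_1\cap B}P_R$. As $R\to\infty$ this integral increases to $C_d|E_1|^{1/d}$, while $\|f\|_{d,1}\le|E_1|^{1/d}$.
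\end{proof}

In the next proof we compare the gradient of a Green function with a power of a harmonic function, in the spirit of Colding's estimate \cite{Co}. For mean convex domains the appropriate harmonic function is $2\Phi-G_\Om$, which in a half-space is the Neumann function.

\begin{proof}[Proof of Theorem \ref{th4}]
Fix $y\in\Om$, and abbreviate $G=G_\Om(\cdot,y)$ and $\Phi=\Phi(\cdot-y)$. For $d\ge3$ put $\gamma=\frac{d-2}{d-1}$, and note that $|\nabla\Phi|^\gamma=\kappa\Phi$ for a dimensional constant $\kappa>0$.

\medskip\noindent\underline{Proof of 1.} Exhausting $\Om$ by smooth convex sets, we may assume that it is smooth. By Lemma \ref{l10}, the harmonic function $h=\Phi-G$ satisfies $|\nabla h|\le|\nabla\Phi|$ on $\partial\Om$. If $d\ge3$, then $|\nabla h|^\gamma-\kappa h$ is subharmonic in $\Om$ and nonpositive on $\partial\Om$. Hence
$$|\nabla h|^\gamma\le\kappa h\le\kappa\Phi=|\nabla\Phi|^\gamma\quad\text{in }\Om.$$
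If $d=2$, we apply instead the maximum principle to the holomorphic function $(z-y)\partial_zh(z)$.

For the optimality, take $B\subset\Om$ as in \eqref{e18} and $y=te_d$ with $t>0$ small. Since $G\ge G_B(\cdot,y)$ and $G(0)=0$,
$$\limsup_{x\to0}|\nabla G(x)|\ge P_R(y)=\Big(2-\frac tR\Big)\frac{t^{1-d}}{d\om_d}.$$
Letting $t\to0$ shows that the factor $2$ cannot be lowered.

\medskip\noindent\underline{Proof of 2.} The function $N=2\Phi-G$ is harmonic in $\Om\sm\{y\}$ and positive on $\ov\Om\sm\{y\}$. The quotient $|\nabla G|^\gamma/(\kappa N)$ is continuous on $\ov\Om\sm\{y\}$ and tends to $1$ at $y$. Suppose that its supremum $q$ exceeds $1$. Then the supremum is attained, and
$$S=|\nabla G|^\gamma-q\kappa N$$
is nonpositive, subharmonic in $\Om\sm\{y\}$, and negative near $y$. By the strong maximum principle, $S$ can only vanish on $\partial\Om$. Let $z\in\partial\Om$ be a zero of $S$, and let $\nu$ be the outward unit normal at $z$. Then $\partial_\nu S(z)\ge0$.

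At $z$ we have $|\nabla G|^\gamma=2q|\nabla\Phi|^\gamma$. Since $\gamma<1$, this gives $|\nabla G|>2|\nabla\Phi|$, and so
$$\partial_\nu N=2\partial_\nu\Phi+|\nabla G|>0.$$
Let $H\ge0$ be the sum of the principal curvatures at $z$. The equation $\Delta G=0$ reads $\partial_{\nu\nu}G+H\partial_\nu G=0$ there, whence
$$\partial_\nu|\nabla G|=-H|\nabla G|\le0.$$
The last two inequalities give $\partial_\nu S(z)<0$, a contradiction. Thus $|\nabla G|^\gamma\le\kappa N\le2|\nabla\Phi|^\gamma$, as claimed.

The bound for $\nabla u_f$ follows by integrating over the level sets of $|f|$, since $\int_A|\nabla\Phi|\le(|A|/\om_d)^{1/d}$ for every measurable set $A$.
\end{proof}

\section{Further remarks and open problems}\label{s7}

\noindent{\bf Planar flows.} In a simply connected planar domain, the incompressible velocity field with vorticity $f$ which is tangent to the boundary is $\nabla u_f$ rotated by a right angle. By Theorem \ref{th1}, among all such flows with $|f|\le1$ the largest speed is produced by constant vorticity, whatever the shape of the container.

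\smallskip
\noindent{\bf High dimensions.} For $f=1_{\{y_d>0\}}$ in the unit ball, $\partial_du_f(0)$ is half the value in \eqref{e13}. Its ratio to $\tau(B_1)$ is asymptotic to $\sqrt{d/(2\pi)}$. So the factor $\sqrt d/2$ in Theorem \ref{th1} has the correct order of growth. We do not know the best factor for $d\ge5$.

\smallskip
\noindent{\bf Sign-changing loads.} We have not determined the sharp constants for sign-changing loads in \eqref{e4} when $d\ge3$, nor in \eqref{e3} outside the cases of Theorem \ref{th2}, item 3. Splitting $f$ into its positive and negative parts gives the corresponding upper bounds with the additional factors $2^{1-1/d}$ and $2$, respectively. We expect that both factors can be removed.

\smallskip
\noindent{\bf Other norms and mean convex sets.} Theorems \ref{th2} and \ref{th3} concern the two ends of the scale of admissible loads. For $d<p<\infty$, it is open whether the best constant in $\|\nabla u_f\|_\infty\le C|\Om|^{\frac1d-\frac1p}\|f\|_p$ on convex sets is likewise determined by boundary points. It is also open whether the factor $2^{(d-1)/(d-2)}$ in Theorem \ref{th4} can be replaced by $2$.

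\end{document}
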